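# Shape-Independent Sensitivity Curves for Gravitational-Wave Signals from Cosmological Phase Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Peak-integrated sensitivity curves* (PISCs) encode the *signal-to-noise ratio* (SNR) of a gravitational-wave background of one prescribed spectral shape, and they have to be rebuilt when that shape is revised. We prove that one *master* PISC per experiment suffices. It gives the exact SNR of every sum of spectra that steepen through any number of breaks, provided that the slopes and the sharpness of the breaks stay within chosen limits. Relative errors in the master curve are never amplified. We then replace fit functions by a finite formula whose error is bounded for all these signals and all noise spectra, and we show that no continuous summary of an experiment by equally many numbers has a smaller worst-case error. For a band of five decades, 50 sensitivity points guarantee 1% accuracy. The master curve also yields two-sided SNR bounds that can be read off a plot of the spectrum, and a false-alarm threshold for a search that knows neither the shape nor the number of sources. Finally, we extend the construction to strong signals.

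## 1 Introduction

Space-based interferometers such as LISA will search for a stochastic background of *gravitational waves* (GWs) from the early Universe. A first-order phase transition is one of the best-motivated sources, but its predicted spectrum keeps changing. The sound-wave signal, for example, was long described by a single broken power law [1], whereas the template of Ref. [2] has two independent breaks.

For a weak signal $\Omega(f)$, the optimal SNR is [3,4]

$$\varrho^2=\|\Omega\|^2\equiv\int\Omega^2\,d\mu\,,\qquad d\mu=\frac{n_{\rm det}\,t_{\rm obs}}{\Omega_{\rm noise}^2(f)}\,df\,,\qquad f\in[f_{\min},f_{\max}]\,,\tag{1.1}$$

with observing time $t_{\rm obs}$, and $n_{\rm det}=1$ or $2$ for auto- or cross-correlation. We only assume that $\mu$ is finite and nonzero and that $L=\ln(f_{\max}/f_{\min})$ is finite. Noise lines and zeros of the overlap reduction function are allowed. Two strategies are commonly used to turn Eq. (1.1) into a sensitivity curve.

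**Strategy #1:** Draw the *power-law-integrated sensitivity curve* (PLISC) of Thrane and Romano [3], $\Omega_{\rm PLIS}(f)=\sup_k f^k/\|f^k\|$. It encodes the SNR of pure power laws.

**Strategy #2:** Fix a shape $\mathcal S(f/f_{\rm peak})$ and draw the PISC of Schmitz [4] and Alanne et al. [5], $\Omega_{\rm PIS}=1/\|\mathcal S\|$. A signal of that shape then has $\varrho=\Omega_{\rm peak}/\Omega_{\rm PIS}$.

The first strategy needs no updates, but it is regarded as only qualitative for peaked signals [4]. The second is exact but tied to its shape. Three sources require six curves or bands per experiment, and Ref. [4] names the need to redo them after each change of shape as its main caveat. The accompanying fit functions carry no error bounds. Moreover, Eq. (1.1) presupposes a filter matched to the unknown signal, and it fails for strong signals [6].

This paper addresses these limitations. The key observation is that the standard phase-transition spectra are *positive superpositions of a single peak*, and that their squares are positive superpositions of its square. This has five consequences:

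1. One PISC determines the SNR on an infinite-dimensional class of spectra, including all cross terms between sources.
2. Finitely many values of this curve give the SNR with an exponentially small relative error, which is exactly minimax.
3. There is an explicit lowest curve whose crossing guarantees a given SNR for every signal in the class.
4. A single search covers the entire class, with a threshold bounded independently of the noise spectrum.
5. The crossing guarantee holds at any signal strength. For a class of noise spectra that includes the LISA model of Ref. [4], so does the finite formula, up to a small explicit factor.

Several earlier works go beyond a single shape. Ref. [7] computes PISCs numerically for 18 broken power laws. Ref. [8] introduces envelopes of broken power laws at fixed SNR, and our curve in Sec. 3.5 is of this type. Ref. [9] derives the parametric form and the convexity of the PLISC. Ref. [6] constructs PLISCs at arbitrary signal strength, and Refs. [10,11] study banks of broken-power-law filters numerically. To our knowledge, none of these gives a guarantee for spectra outside the families it considers. Our tools are known: generalized Stieltjes functions [12–14], Zolotarev's approximation of the Cauchy kernel [15–17], and inequalities for Gaussian processes [18]. What we add is the reduction of the SNR problem to one curve and the results derived from it below.

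Sec. 2 defines the class of signals, Sec. 3 derives the five results, and Sec. 4 concludes. Appendix A states the mathematical facts that we use.

## 2 Gravitational-wave signal as a superposition of peaks

The templates of Refs. [1,2,4,7] for a single source all have the form

$$\Omega(f)\propto f^{n_0}\prod_j\Big[1+(f/f_j)^{a_j}\Big]^{-\Delta_j/a_j}\,,\qquad \Delta_j,a_j>0\,.\tag{2.1}$$

At the $j$-th break, the spectral index drops by $\Delta_j$ with sharpness $a_j$. It ends at $n_\infty=n_0-\sum_j\Delta_j$.

| Source | $n_0$ | $n_\infty$ | $(\Delta_j,a_j)$ |
|---|---|---|---|
| Bubble collisions [1,4] | 2.8 | −1 | (3.8, 3.8) |
| Sound waves [1,4] | 3 | −4 | (7, 2) |
| Turbulence [1,4] | 3 | −5/3 | (11/3, 1), (1, 1) |
| Very strong transitions [2] | 2.4 | −2.4 | (4.8, 1.2) |
| Sound waves [2] | 3 | −3 | (2, 2), (4, 4) |
| Turbulence [2] | 3 | −8/3 | (2, 4), (11/3, 2.15) |

**Table 1.** Spectral templates in the notation of Eq. (2.1).

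Fix $p,q,a>0$ and a unit of frequency. Set $m=(p+q)/a$, $u=f^a$, and $\tau=\ln f_{\rm peak}$. The *master peak* is

$$\mathcal S_\tau(f)=y^p\left[\frac{p+q}{q+p\,y^a}\right]^m\,,\qquad y=f/f_{\rm peak}\,,\tag{2.2}$$

supplemented by the limiting shapes $\mathcal S_{-\infty}=f^{-q}$ and $\mathcal S_{+\infty}=f^p$. Up to positive factors, these are exactly the functions $f^p(A+Bu)^{-m}$ with $A,B\ge0$ and $A+B>0$.

We define $\mathcal C(p,q,a)$ as the set of finite, nonzero spectra

$$\Omega(f)=\int\mathcal S_\tau(f)\,d\omega(\tau)\,,\tag{2.3}$$

where $\omega$ is a positive measure on $[-\infty,\infty]$. This class is closed under addition.

**Lemma.** *The spectrum (2.1) belongs to $\mathcal C(p,q,a)$ whenever $n_0\le p$, $n_\infty\ge-q$, and all $a_j\le a$. Moreover, for each $\Omega\in\mathcal C(p,q,a)$ there is a positive measure $\nu$ such that*

$$\Omega^2(f)=\int\mathcal S_\tau^2(f)\,d\nu(\tau)\,.\tag{2.4}$$

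*Proof.* Let $\mathcal G_\lambda$ be the set of finite-valued positive superpositions of the functions $(A+Bu)^{-\lambda}$, known as generalized Stieltjes functions of order $\lambda$. It contains $1$ and $u^{-\lambda}$. Eqs. (2.3) and (2.4) say that $\Omega/f^p\in\mathcal G_m$ and $\Omega^2/f^{2p}\in\mathcal G_{2m}$.

Feynman's formula

$$\frac1{U^\lambda V^{\lambda'}}=\frac{\Gamma(\lambda+\lambda')}{\Gamma(\lambda)\Gamma(\lambda')}\int_0^1\frac{\theta^{\lambda-1}(1-\theta)^{\lambda'-1}\,d\theta}{[\theta U+(1-\theta)V]^{\lambda+\lambda'}}\tag{2.5}$$

has a positive weight. Applied to $U=A+Bu$ and $V=A'+B'u$, it gives the known product rule $\mathcal G_\lambda\mathcal G_{\lambda'}\subset\mathcal G_{\lambda+\lambda'}$ [12]. This proves Eq. (2.4).

For the first claim, we use an identity from the theory of Lamperti laws [13]. Let $0<\beta\le1$, and let $Y,Y'$ be independent positive stable random variables with $\mathbb E\,e^{-sY}=e^{-s^\beta}$. Comparing Laplace transforms shows that $Y+cuY'$ has the same distribution as $[1+(cu)^\beta]^{1/\beta}Y$ for $c>0$. Hence

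$$\big[1+(cu)^\beta\big]^{-\lambda/\beta}=\frac{\mathbb E\,(Y+cuY')^{-\lambda}}{\mathbb E\,Y^{-\lambda}}\in\mathcal G_\lambda\,,\tag{2.6}$$

where $\mathbb E\,Y^{-\lambda}=\Gamma(\lambda)^{-1}\int_0^\infty s^{\lambda-1}e^{-s^\beta}ds$ is finite. With $\beta=a_j/a$, the $j$-th factor in Eq. (2.1) therefore has order $\Delta_j/a$. The factor $f^{n_0-p}$ has order $(p-n_0)/a$, and we assign the order $(n_\infty+q)/a$ to the constant $1$. These orders add up to $m$. ∎

Thus $\mathcal C(3,4,4)$ contains every sum of the spectra in Table 1, with arbitrary amplitudes and break frequencies. The class $\mathcal C(5,4,4)$ also contains the 18 shapes of Ref. [7]. Applying the lemma to the master peak itself shows that $\mathcal C(p,q,a)$ grows with each of its arguments.

## 3 Master sensitivity curves

### 3.1 Definition

The *master curve* of an experiment is the PISC of the master peak, $\Omega_{\rm PIS}(\tau)=1/\|\mathcal S_\tau\|$. Its values at $\tau=\pm\infty$ are fixed by the coefficients of its two asymptotic power laws.

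**Result #1.** *For every $\Omega\in\mathcal C(p,q,a)$ there is a positive measure $\nu$, independent of the experiment, such that*

$$\varrho^2=\int\frac{d\nu(\tau)}{\Omega_{\rm PIS}^2(\tau)}\,.\tag{3.1}$$

*If the master curve is known to within a factor $\gamma$, so is every such SNR. For two experiments A and B,*

$$\sup_{\Omega\in\mathcal C}\frac{\varrho^{\rm A}}{\varrho^{\rm B}}=\sup_\tau\frac{\Omega^{\rm B}_{\rm PIS}(\tau)}{\Omega^{\rm A}_{\rm PIS}(\tau)}\,.\tag{3.2}$$

*Proof.* Integrating Eq. (2.4) against $\mu$ gives Eq. (3.1). Since $\nu\ge0$, a pointwise inequality between two curves carries over to the SNRs. This proves the second claim and "$\le$" in Eq. (3.2). The master peaks give "$\ge$". ∎

A signal is thus a cloud of points in one PISC plot, whose partial SNRs add in quadrature. A revised shape moves the cloud and leaves the curve unchanged. Eq. (3.2) also determines the worst-case effect of a design change, or of added confusion noise, for all shapes at once.

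### 3.2 Benchmark: from sound waves to bubble collisions

Ref. [4] fitted its PISCs for different sources separately, which provides a test of Eq. (3.1). Its LISA sound-wave curve is a master curve with $(p,q,a)=(3,4,2)$. For one year of data and $x=f_{\rm peak}/{\rm mHz}$, it reads $h^2\Omega_{\rm PIS}\simeq10^{-14}P(x)$, where $h$ is the reduced Hubble constant and

$$P=\frac{0.00358}{x^4}+\frac{0.326}{x^3}+\frac{1.20}{x^2}+\frac{2.48}{x}+0.285\,x+0.0181\,x^2+0.0015\,x^3\,.\tag{3.3}$$

For a power law $\Omega=f^k$ with $-q<k<p$, Euler's beta integral shows that Eq. (2.4) holds with

$$d\nu=\frac{e^{2k\tau}}{C_k}\,d\tau\,,\qquad C_k=\frac1a\left(\frac{p+q}{q}\right)^{2m}\left(\frac qp\right)^{2(p-k)/a}\mathrm B\!\left(\frac{2(p-k)}a,\frac{2(q+k)}a\right).\tag{3.4}$$

Here $C_{-1}\simeq1.324$. A trapezoidal sum by hand, with step $1/2$ over $|\ln x|\le3$, gives $\int(xP)^{-2}\,d\ln x\simeq0.1036$. If the bubble-collision peak $f_{\rm b}$ lies far below the band, that shape reduces to $(3.8/2.8)\,f_{\rm b}/f$. The sound-wave curve therefore predicts

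$$h^2\Omega^{\rm b}_{\rm PIS}\to10^{-14}\,\frac{2.8}{3.8}\left(\frac{1.324}{0.1036}\right)^{1/2}\frac{\rm mHz}{f_{\rm b}}\simeq2.63\times10^{-14}\,\frac{\rm mHz}{f_{\rm b}}\,.\tag{3.5}$$

The coefficient fitted in Ref. [4] is $2.63\times10^{-14}$.

### 3.3 Finite formulas with optimal error

To remove the integral in Eq. (3.1), we take $a=2(p+q)$ in this subsection. The class then contains all classes with smaller $a$, and the squared peak becomes a Cauchy kernel,

$$\mathcal S_\tau^2(f)\propto\frac{f^{2p}}{u+v}\,,\qquad v=\frac qp\,e^{a\tau}\in[0,\infty]\,.\tag{3.6}$$

Let $r(z)=\prod_{i=1}^K(z-u_i)/(z+v_i)$ be Zolotarev's function. It minimizes $Z_K=\max|r(u)/r(-v)|$, where $u$ ranges over the band and $v$ over $[0,\infty]$. The nodes $u_i,v_i$ are known in terms of elliptic functions, and (Appendix A)

$$Z_K\le4\exp\left(-\frac{\pi^2K}{aL+\ln16}\right).\tag{3.7}$$

Write $f_i$ and $\tau_j$ for the frequencies and peak positions corresponding to $u_i$ and $v_j$, and set $M_{ij}=\mathcal S^2_{\tau_j}(f_i)$. These quantities depend only on $p$, $q$, $K$, and the band edges.

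**Result #2.** *Let $a=2(p+q)$.*

*(i) For every experiment and every signal satisfying Eq. (2.4),*

$$\hat\varrho^2=\sum_{i,j=1}^K(M^{-1})_{ji}\,\frac{\Omega^2(f_i)}{\Omega_{\rm PIS}^2(\tau_j)}\qquad\text{obeys}\qquad|\hat\varrho^2-\varrho^2|\le Z_K\,\varrho^2\,.\tag{3.8}$$

*(ii) Every experiment has $N$ sensitivity points $(F_k,\Omega_k)$ such that, for all these signals,*

$$\varrho_N^2=\sum_{k=1}^N\left(\frac{\Omega(F_k)}{\Omega_k}\right)^2\qquad\text{obeys}\qquad\left|\ln\frac{\varrho_N}{\varrho}\right|\le\operatorname{artanh}Z_{2N}\,.\tag{3.9}$$

*(iii) Suppose a method stores $K$ real numbers that depend continuously on $\mu$, and estimates $\varrho^2$ by any rule from these numbers and the full signal. Its worst relative error, over all experiments with the given band and all $\Omega\in\mathcal C(p,q,a)$, is at least $Z_K$.*

The kernel identity behind (i), and its optimality among linear methods, are known [15,16]. Ref. [17] gives bounds of type (ii) for Markov functions. Part (iii) also covers nonlinear methods, such as fits with adjustable exponents. Its use of the Borsuk–Ulam theorem follows Ref. [19].

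*Proof of (i).* The function $[1-r(u)/r(-v)]/(u+v)$ is regular at $u=-v$ and vanishes at infinity in each variable. Its only poles are simple ones at $u=-v_j$ and $v=-u_i$. It is therefore a linear combination of the products $(u+v_j)^{-1}(u_i+v)^{-1}$. Setting $u=u_i$ identifies the coefficients as the inverse of the matrix $1/(u_i+v_j)$. Restoring the prefactors in Eq. (3.6), we obtain

$$\sum_{i,j}\mathcal S_{\tau_j}^2(f)\,(M^{-1})_{ji}\,\mathcal S_\tau^2(f_i)=\mathcal S_\tau^2(f)\left[1-\frac{r(u)}{r(-v)}\right].\tag{3.10}$$

Integrating against the positive measure $d\mu(f)\,d\nu(\tau)$ gives Eq. (3.8).

*Proof of (ii).* Take $K=2N$ and $Q(u)=\prod_j(u+v_j)$. Let $F_k^a$ and $W_k>0$ be the nodes and weights of the $N$-point Gauss rule in $u$ for the measure $f^{2p}d\mu/Q(u)$, and set $\Omega_k^{-2}=W_kF_k^{-2p}Q(F_k^a)$. The nodes lie in the band. The rule is exact for the polynomials $Q(u)/(u+v_j)$, which have degree $2N-1$. Hence $\mu$ and $\sum_k\Omega_k^{-2}\delta_{F_k}$ have the same master curve at all $\tau_j$, and therefore the same $\hat\varrho^2$. Applying (i) to both measures confines $\varrho_N^2/\varrho^2$ between $(1-Z_K)/(1+Z_K)$ and its reciprocal.

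*Proof of (iii).* Let $\hat f_i$ and $\hat\tau_j$, with $0\le i,j\le K$, be the alternation points, at which $r(u)/r(-v)=(-1)^{i+j}Z_K$. Set $C_{ji}=\mathcal S_{\hat\tau_j}^2(\hat f_i)$ and $J=\operatorname{diag}((-1)^i)$. All minors of an ordered Cauchy matrix are positive, so the entrywise modulus of the inverse is $|C^{-1}|=JC^{-1}J$.

For the same reason, Cramer's rule gives a vector $w$ with positive entries such that $\sum_i(-1)^iw_i\,\mathcal S^2_{\tau_j}(\hat f_i)=0$ for $j=1,\dots,K$. Evaluate Eq. (3.10) at $(\hat f_i,\hat\tau_j)$, multiply by $(-1)^iw_i$, and sum over $i$. The left-hand side vanishes, so that

$$CJw=Z_K\,JCw\,,\qquad\text{hence}\qquad|C^{-1}|\,Cw=w/Z_K\,.\tag{3.11}$$

For $\xi$ on the boundary of the cube $[-1,1]^{K+1}$, consider the experiment $\mu_\xi=\sum_iw_i(1+\xi_i)\delta_{\hat f_i}$. By the Borsuk–Ulam theorem, some pair $\mu_{\pm\xi}$ shares the same $K$ stored numbers, and thus the same estimates. If the relative error is at most $\epsilon$, the true SNRs of this pair must obey $|\varrho_+^2-\varrho_-^2|\le\epsilon(\varrho_+^2+\varrho_-^2)$.

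For the signals $\mathcal S_{\hat\tau_j}$, this says that $|Cb|\le\epsilon\,Cw$ componentwise, where $b_i=\xi_iw_i$. By Eq. (3.11), $|b|\le|C^{-1}||Cb|\le\epsilon\,w/Z_K$. Since some $|\xi_i|=1$, we conclude that $\epsilon\ge Z_K$.

To work with ordinary noise spectra, replace the delta functions by narrow positive bumps and $\xi$ by $(1-\delta)\xi$. Because $C^{-1}$ depends continuously on $C$, the bound changes by an arbitrarily small amount. ∎

For $(p,q,a)=(3,4,14)$ and a band of five decades, Eq. (3.7) gives $Z_{2N}\le4e^{-0.1203N}$. Fifty points therefore guarantee 1% accuracy in $\varrho$, and each further digit costs at most twenty more. By comparison, the LISA fits of Ref. [4] use 37 terms for three fixed shapes. Ordinary quadrature may need fewer points for a smooth noise spectrum. The advantage of Eq. (3.9) is that its bound holds for any noise and any peak position, including far outside the band.

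### 3.4 Slope and curvature of the master curve

We return to general $a$. Let $T_\tau=\Omega_{\rm PIS}(\tau)\,\mathcal S_\tau$ be the master peak with unit SNR. It is continuous in $\tau\in[-\infty,\infty]$, uniformly on the band. Its local spectral index is

$$n(f)=p-\frac{p+q}{1+(f_{\rm br}/f)^a}\,,\qquad f_{\rm br}=(q/p)^{1/a}f_{\rm peak}\,,\tag{3.12}$$

which obeys $\partial_\tau n=(p-n)(q+n)/m$. Let $\langle\cdot\rangle$ denote the average with the probability measure $T_\tau^2\,d\mu$, and let $\sigma^2(\tau)$ be the variance of $n$.

With $\bar n=d\ln\Omega_{\rm PIS}/d\tau$, we have $\partial_\tau T_\tau=(\bar n-n)T_\tau$. Differentiating $\|T_\tau\|=1$ gives $\langle n\rangle=\bar n$, so that $\|\partial_\tau T_\tau\|=\sigma$. Differentiating $\langle n\rangle$ gives $\bar n'=\langle(p-n)(q+n)\rangle/m-2\sigma^2$, or

$$\sigma^2=\frac{(p-\bar n)(q+\bar n)-m\,\bar n'}{2m+1}\,.\tag{3.13}$$

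The slope and curvature of the master curve thus determine $\sigma$ exactly. As a by-product, they determine how well a master peak can be located. The Fisher matrix for $(\ln\Omega_{\rm peak},\tau)$ has entries $\varrho^2$, $-\varrho^2\bar n$, and $\varrho^2(\bar n^2+\sigma^2)$, so the marginalized error on $\ln f_{\rm peak}$ is $1/(\varrho\sigma)$. At 1 mHz, Eq. (3.3) gives $\bar n\simeq-1.29$, $\bar n'\simeq0.81$, and $\sigma\simeq1.05$.

We need two inequalities below. The first bounds the length of the family of peaks:

$$\ell\equiv\int\sigma\,d\tau\le\frac{(p+q)\,L}{2\sqrt{2m+1}}+m\ln2\,.\tag{3.14}$$

To prove it, consider the interval of length $L$ on which $f_{\rm br}$ lies in the band. By Eq. (3.12), $\bar n\le(p-q)/2$ at its start and $\bar n\ge(p-q)/2$ at its end. Hence $\int\bar n'\,d\tau\ge0$, and Eq. (3.13) gives $\int\sigma^2d\tau\le(p+q)^2L/[4(2m+1)]$ on this interval. The Cauchy–Schwarz inequality yields the first term. If $f_{\rm br}$ lies a logarithmic distance $s$ outside the band, $n$ is confined to an interval of width $(p+q)/(1+e^{as})$, and $\sigma$ is at most half of that. Integrating over $s$ on both sides yields $m\ln2$.

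The second inequality concerns envelopes. For bounded, absolutely continuous $c(\tau)\ge0$,

$$\Big\|\max_\tau c(\tau)T_\tau\Big\|^2\le c^2(-\infty)+\int c\left(c'+\sqrt{c'^2+\sigma^2c^2}\right)d\tau\,.\tag{3.15}$$

Indeed, at each $f$ the maximum of $c^2T_\tau^2$ is at most its initial value plus the integral of the positive part of its derivative. This positive part is $cT_\tau^2(D+|D|)$, where $D=c'+c(\bar n-n)$. Now integrate against $\mu$ and use $\langle D\rangle=c'$ and $\langle|D|\rangle^2\le\langle D^2\rangle=c'^2+\sigma^2c^2$.

### 3.5 Reading the SNR off a plot of the spectrum

Define the envelope of the unit-SNR peaks, and the largest separation of a signal from it, by

$$\Omega_{\rm env}(f)=\max_\tau T_\tau(f)\,,\qquad R=\max_{f\in[f_{\min},f_{\max}]}\frac{\Omega(f)}{\Omega_{\rm env}(f)}\,.\tag{3.16}$$

**Result #3.** *(i) Every $\Omega\in\mathcal C(p,q,a)$ satisfies $R\le\varrho\le R\sqrt{1+\ell}$.*

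*(ii) For multiples of a master peak, $\varrho=R$. For finite $\tau$, the peak $T_\tau$ touches the envelope at*

$$f=f_{\rm peak}\left[\frac{q\,(p-\bar n)}{p\,(q+\bar n)}\right]^{1/a}.\tag{3.17}$$

*(iii) Any curve for which $R\le\varrho$ holds throughout $\mathcal C(p,q,a)$ lies on or above $\Omega_{\rm env}$ in the band.*

*(iv) If $\ln\Omega$ is a differentiable concave function of $\ln f$, as it is for Eq. (2.1), then $\varrho\le\max_f\Omega/\Omega_{\rm PLIS}$.*

*Proof.* (i) Fix $f_0$ and write $u_0=f_0^a$. By Eq. (2.3), $\Omega(f)/\Omega(f_0)=(f/f_0)^p\,\mathbb E(A+Bu)^{-m}$ for some random $A,B\ge0$ with $A+Bu_0=1$. Jensen's inequality gives

$$\Omega(f)\ge\Omega(f_0)\,(f/f_0)^p\,(\mathbb EA+u\,\mathbb EB)^{-m}=c\,T_\tau(f)\tag{3.18}$$

for some $c$ and $\tau$, with equality at $f_0$. Choose $f_0$ where the maximum in $R$ is attained. Then $\varrho\ge c=\Omega(f_0)/T_\tau(f_0)\ge R$. The upper bound follows from $\Omega\le R\,\Omega_{\rm env}$ and Eq. (3.15) with $c=1$.

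(ii) For finite $\tau$ and any $\tau'$, the ratio $T_{\tau'}^2/T_\tau^2$ is the power $-2m$ of a positive affine function of $n$. It is therefore convex in $n$, and its average is $1$. By Jensen's inequality, it is at most $1$ at the frequency where $n=\bar n$. That frequency lies in the band and is given by Eq. (3.17). Hence $R=1$ for $T_\tau$. The cases $\tau=\pm\infty$ follow by continuity.

(iii) Apply the assumed inequality to each $T_\tau$.

(iv) Let $\bar x(k)$ be the mean of $\ln f$ with weight $f^{2k}d\mu$, and let $k(f)$ be the local index of $\Omega$. The continuous map $\ln f\mapsto\bar x(k(f))$ sends the band into itself, so it has a fixed point $f_0$. Set $k=k(f_0)$. Jensen's inequality gives $\|(f/f_0)^{k'}\|\ge\|(f/f_0)^k\|$ for all $k'$. Thus $\Omega_{\rm PLIS}(f_0)=1/\|(f/f_0)^k\|$, as in Ref. [9]. By concavity, $\Omega\le\Omega(f_0)(f/f_0)^k$, and therefore $\varrho\le\Omega(f_0)/\Omega_{\rm PLIS}(f_0)$. ∎

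Eq. (3.17) transfers a master PISC to the plot of the spectrum without losing its SNR information. For a single source, the SNR lies between the separations from $\Omega_{\rm env}$ and from the PLISC. The PLISC therefore does carry rigorous SNR information about peaked signals.

### 3.6 Searching for a signal of unknown shape

We now ask what can be detected without knowing the shape. We work in the usual Gaussian approximation for weak signals and long observations. The output of a filter $\phi$ is then linear in $\phi$, with mean $\int\Omega\phi\,d\mu$ and variance $\|\phi\|^2$, and all outputs are jointly Gaussian.

Let $Y_\tau$ be the output of $T_\tau$. Maximizing the measured SNR over the whole class gives

$$X=\sup\left\{\int Y_\tau\,d\omega\;:\;\omega\ge0\,,\ \Big\|\int T_\tau\,d\omega\Big\|=1\right\}.\tag{3.19}$$

Evaluating $X$ amounts to a nonnegative least-squares fit. Let $\Phi$ be the standard normal distribution function.

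**Result #4.** *Claim a detection if $X$ exceeds*

$$z_\alpha=\sqrt{\frac12+\frac{2\ell}\pi}+\sqrt{2\ln\frac1\alpha}\,.\tag{3.20}$$

*The false-alarm probability is at most $\alpha$, and every $\Omega\in\mathcal C(p,q,a)$ is detected with probability at least $\Phi(\varrho-z_\alpha)$.*

*Proof.* The filter $\Omega/\varrho$ is admissible in Eq. (3.19). Its output has mean $\varrho$ and unit variance, which proves the second claim.

Now suppose that there is no signal. The peaks depend analytically on $B/(A+B)\in[0,1]$, so $Y_\tau$ has smooth paths with limits at $\pm\infty$. Set $c=\max(Y_\tau,0)$ and $H=\max_\tau c(\tau)T_\tau$. Since the peaks are positive, $\int HT_\tau\,d\mu\ge c(\tau)\ge Y_\tau$. Integrating against $\omega$ and using the Cauchy–Schwarz inequality gives $X\le\|H\|$.

At fixed $\tau$, the variables $Y=Y_\tau$ and $\eta=\partial_\tau Y_\tau/\sigma$ are independent standard normals, because $T_\tau$ is orthogonal to its derivative. We have $\mathbb E\,c^2=1/2$ and $\mathbb E\,cc'=0$, and polar coordinates give $\mathbb E\,c\sqrt{Y^2+\eta^2}=2/\pi$. Eq. (3.15) thus implies

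$$\mathbb E\|H\|^2\le\frac12+\frac{2\ell}\pi\,.\tag{3.21}$$

This bounds $\mathbb EX$ by the first term in Eq. (3.20). The Borell–TIS inequality (Appendix A) completes the proof. ∎

By Eq. (3.13), the threshold can be computed from the master curve alone. Eq. (3.14) bounds it without reference to the noise. For $\mathcal C(3,4,4)$ and five decades, we find $\ell<20.21$. A $5\sigma$ significance, $\alpha=2.87\times10^{-7}$, then gives $z_\alpha<9.15$.

The customary requirement $\varrho\ge10$ [1] therefore ensures a $5\sigma$ detection with probability above 80%. This holds in any such experiment and includes the full look-elsewhere effect from unknown shapes, peak frequencies, and number of sources.

### 3.7 Relaxing the weak-signal assumption

For an auto-correlation measurement at arbitrary signal strength, Schmitz and Romano [6] obtain

$$\varrho_{\rm full}^2=t_{\rm obs}\int df\left(\frac{\Omega}{\Omega+\Omega_{\rm noise}}\right)^2=\left\|\frac{\Omega\,\Omega_{\rm noise}}{\Omega+\Omega_{\rm noise}}\right\|^2.\tag{3.22}$$

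The amplitude no longer factors out, so the original PISC formula does not apply.

**Result #5.** *Let $\Omega\in\mathcal C(p,q,a)$.*

*(i) For any noise spectrum and any attainable level $z$, rescale each master peak to $\varrho_{\rm full}=z$ and take the upper envelope. If $\Omega$ reaches this envelope, then $\varrho_{\rm full}\ge z$. No curve that is lower anywhere has this property.*

*(ii) Let $a=2(p+q)$, and suppose that $\Omega_{\rm noise}$ agrees with some $\Omega_{\rm ref}\in\mathcal C(p,q,a)$ to within a factor $\gamma$ on the band. Then the same points as in Eq. (3.9) give*

$$\varrho_{\rm full}^2\simeq\sum_{k=1}^N\frac1{\Omega_k^2}\left(\frac{\Omega\,\Omega_{\rm ref}}{\Omega+\Omega_{\rm ref}}\right)^2_{f=F_k},\tag{3.23}$$

*with an error in $\ln\varrho_{\rm full}$ of at most $\ln\gamma+\operatorname{artanh}Z_{2N}$, at every amplitude.*

*Proof.* (i) The quantity $\varrho_{\rm full}$ increases with $\Omega$. Eq. (3.18), applied where $\Omega$ reaches the envelope, shows that $\Omega$ lies above a peak with $\varrho_{\rm full}\ge z$. If a curve is lower somewhere, one of the rescaled peaks exceeds it there. That peak still reaches the curve after a small reduction in amplitude, which makes $\varrho_{\rm full}<z$.

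(ii) Let $\tilde\Omega=\Omega\,\Omega_{\rm ref}/(\Omega+\Omega_{\rm ref})$. A pointwise comparison shows that $\|\tilde\Omega\|$ is within a factor $\gamma$ of $\varrho_{\rm full}$. By the lemma, $g_1=\Omega^2/f^{2p}$ and $g_2=\Omega_{\rm ref}^2/f^{2p}$ lie in $\mathcal G_1$. For $\operatorname{Im}u>0$ they are nonzero, with arguments in $(-\pi,0]$. The functions $g_1^{-1/2}$ and $g_2^{-1/2}$, and hence their sum, have arguments in $[0,\pi/2)$. Therefore

$$\tilde\Omega^2/f^{2p}=\big(g_1^{-1/2}+g_2^{-1/2}\big)^{-2}\tag{3.24}$$

is analytic off $(-\infty,0]$, positive for $u>0$, and has nonpositive imaginary part for $\operatorname{Im}u>0$. It thus belongs to $\mathcal G_1$ (Appendix A). So $\tilde\Omega$ satisfies Eq. (2.4), and Eq. (3.9) applies to it. ∎

As an example, take the LISA instrumental noise of Ref. [4] with its rational fit for the response. With $x=f/{\rm mHz}$ and $x_*=19.09$, it is

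$$\Omega_{\rm noise}\propto x^3\left(1+0.54\,\frac{x^2}{x_*^2}\right)\left[\kappa\left(1+\frac{16}{x^4}\right)+\left(4-2\sin^2\frac x{x_*}\right)b(x)\right],\tag{3.25}$$

where $b=(1+0.16/x^2)(1+4096/x^4)$ and $\kappa\simeq159.6$. Dropping the sine leaves a positive sum of powers between $x^{-3}$ and $x^5$. We take this as $\Omega_{\rm ref}\in\mathcal C(5,4,18)$.

The dropped fraction is at most $2b\sin^2(x/x_*)/(159+4b)$. For $x\le3$, this is below $x^2/(2x_*^2)<0.013$. For $x\ge3$, we have $b\min(1,x^2/x_*^2)<1.31$, so it is below $0.017$. Since $Z_{128}<0.01$ for the band from $10^{-5}$ Hz to 1 Hz, 64 points give Eq. (3.22) to within 3% for every signal in this class, however strong.

## 4 Conclusions and outlook

Does a new prediction for the spectrum of a phase transition require a new sensitivity curve? Within the class $\mathcal C(p,q,a)$, it does not. The master PISC gives every SNR exactly, and finitely many of its values do so with the smallest possible worst-case error. Its slope fixes the optimal curve to draw in a plot of the spectrum. Its slope and curvature together fix a valid threshold for a search over all shapes.

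These results have limits:

- Spectra with exponential cutoffs, or with slopes or breaks beyond the chosen limits, are outside the class.
- As in Refs. [4,6], the noise is taken to be known. We do not marginalize over foregrounds.
- The optimality in Result #2 concerns the widest class, $a=2(p+q)$, and the least favorable noise spectrum.
- Result #4 assumes Gaussian filter outputs, and we do not claim that its threshold is the lowest possible.
- For strong signals, the factor $\gamma$ has to be re-evaluated if the exact LISA response or confusion noise is included.

We have given the construction of the sensitivity points but have not tabulated them. Doing so for LISA, DECIGO, BBO, and the ground-based networks is a natural next step, since each table has to be computed only once. It would also be interesting to find the exact minimax error for the smoother classes with $a<2(p+q)$.

## A Review: Mathematical results used in this paper

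**Stieltjes functions** (Ref. [14], Chap. 7). A function $g\ge0$ on $(0,\infty)$ belongs to $\mathcal G_1$ if and only if it extends analytically to $\mathbb C\setminus(-\infty,0]$ with $\operatorname{Im}g(u)\le0$ for $\operatorname{Im}u>0$.

**Zolotarev numbers** (Ref. [15], Lemma 2 and Sec. 3.1; Ref. [16]). Let $E$ and $F$ be disjoint closed real intervals. The minimum $Z_K$ of $\max_E|r|/\min_F|r|$ over rational functions of degree $K\ge1$ is below $1$. It is attained by a function with $K$ simple zeros inside $E$ and $K$ simple poles inside $F$. Each interval contains $K+1$ points, $e_i$ and $e'_j$, ordered away from the gap, with $r(e_i)/r(e'_j)=(-1)^{i+j}Z_K$.

For $E=[\lambda,1]=-F$, the zeros are $\operatorname{dn}\!\big((i-\tfrac12)\mathbf K/K\big)$, with modulus $\sqrt{1-\lambda^2}$ and quarter period $\mathbf K$, and the poles are their negatives. Other intervals, including half-lines, follow by a Möbius transformation. One has $Z_K\le4\exp[-\pi^2K/\ln(16\chi)]$, where $\chi>1$ is the cross-ratio of the endpoints. In our case, $E=[f_{\min}^a,f_{\max}^a]$, $F=[-\infty,0]$, and $\chi=e^{aL}$.

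**Cauchy determinant.** One has

$$\det\frac1{u_i+v_j}=\frac{\prod_{i<j}(u_j-u_i)(v_j-v_i)}{\prod_{i,j}(u_i+v_j)}\,.$$

For increasing $u_i>0$ and $v_j\ge0$, all minors are therefore positive. This remains true if the entries with the largest $v$ are multiplied by $v$ and $v\to\infty$.

**Borell–TIS inequality** (Ref. [18], Theorem 2.1.1). If $X$ is the almost surely finite supremum of a separable centered Gaussian process with variances at most $1$, then $\mathbb P(X>\mathbb EX+s)\le e^{-s^2/2}$ for $s>0$.
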